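\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\bf Lemma}
\newtheorem{corollary}[theorem]{\indent\bf Corollary}
\newtheorem{proposition}[theorem]{\indent\bf Proposition}
\newtheorem{claim}[theorem]{\indent\bf Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\bf Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Len}{Length}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\pagestyle{plain}

\title{Complete hyperbolicity of mean convex domains for the minimal metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the minimal metric of Forstneri\v{c}--Kalaj, which is the analogue of the Kobayashi metric defined by conformal minimal discs. We prove that a bounded domain in $\R^3$ with smooth boundary is complete for this metric if and only if the mean curvature of the boundary is nonnegative. No condition is imposed on the zero set of the mean curvature. This solves, in dimension three, a problem of Drinovec Drnov\v{s}ek--Forstneri\v{c}, who treated the case of positive mean curvature. The proof uses the area measure of the boundary weighted by the mean curvature, and it shows that the minimal distance grows at least like $\log\log(1/t)$, where $t$ is the Euclidean distance to the boundary. Moreover, we show that both sides of any nonflat properly embedded minimal surface in $\R^3$ are hyperbolic, and that they are complete near every point of the surface.
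\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega$ be a domain in $\R^n$, $n\geq 3$, and $D$ the unit disc in $\C$. A nonconstant map $f:D\rightarrow\Omega$ which is conformal and harmonic parametrizes a minimal surface, possibly with branch points. Using such maps in place of holomorphic discs, Forstneri\v{c}--Kalaj \cite{FK} introduced an analogue of the Kobayashi metric, called the {\it minimal metric} of $\Omega$. Its integrated form $\rho_\Omega$ is the largest pseudodistance for which conformal harmonic discs do not increase the Poincar\'e distance. Thus it expresses the Schwarz lemma for minimal surfaces in $\Omega$. The domain is called {\it hyperbolic} if $\rho_\Omega$ is a distance, and {\it complete hyperbolic} if this distance is complete.

The role of pseudoconvexity is played here by {\it minimal convexity}, which for a smooth boundary means that the sum of the two smallest principal curvatures is nonnegative. See \cite{HL} and \cite{ADFL} for the function theory and the minimal surfaces of these domains. In $\R^3$, this is just the mean convexity $H\geq0$. Drinovec Drnov\v{s}ek--Forstneri\v{c} \cite{DF} proved that a convex domain is complete hyperbolic if and only if it contains no affine $2$-plane, and that every bounded {\it strongly} minimally convex domain is complete hyperbolic. The latter result corresponds to Graham's theorem for strongly pseudoconvex domains \cite{Gra}, and its proof adapts the method of Ivashkovich--Rosay \cite{IR}. After that, Fiacchi \cite{Fia} obtained boundary estimates and Gromov hyperbolicity in the strongly minimally convex case.

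On the other hand, these arguments need either the strict inequality or a supporting hyperplane at every boundary point. In the problems at the end of \cite{DF}, Drinovec Drnov\v{s}ek--Forstneri\v{c} ask whether weak minimal convexity suffices for a bounded domain to be complete hyperbolic, and what happens when the boundary is itself a minimal surface. The first question is the counterpart of a classical problem on the Kobayashi metric of smoothly bounded pseudoconvex domains (see \cite{JP}). In the direction of the second one, Forstneri\v{c} \cite{For} showed that a domain bounded by a nonflat properly embedded minimal surface of bounded curvature contains no parabolic minimal surface. See also the barrier principle of Gama--Lira--Mari--de Medeiros \cite{GLMM}.

Let us describe the results of the present paper. Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary $S$, and put $t:=\dist(\cdot,S)$. We prove that {\it $\Omega$ is complete hyperbolic if and only if $H\geq0$ on $S$}. In this case we have
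\begin{align*}
\rho_\Omega(x,y)\geq\frac1C|\ell(x)-\ell(y)|-1,\qquad \ell:=\log\log\Big(3+\frac1t\Big)
\end{align*}
for some constant $C$ (Theorem \ref{main1}). In particular, $H$ may vanish to infinite order on an arbitrary closed set.

The difficulty is that $H$ may concentrate on many small scales, and then the derivative of $t$ along a disc is hard to control. We therefore consider the weighted measure
\begin{align*}
d\mu:=\frac1{2\pi}H\,dA
\end{align*}
on $S$, and add to $t$ the logarithmic potential of the part of $\mu$ in a small disc. The sum is almost harmonic on any minimal surface lying close to that disc. We choose the radius so that the value of the sum is comparable to the mass of the disc. This defines a {\it regularized distance} $c$, which agrees with $t$ up to a logarithmic factor. We then show that $c$ can drop only by a bounded factor along a path whose length is a small multiple of $1/\log(1/c)$, and completeness follows from the divergence of the harmonic series. The choice of a radius by the mass of a measure is familiar in complex analysis (see Catlin \cite{Cat} and Christ \cite{Chr}), where it is used under a finite type or doubling condition. We need neither. We also note that a lower bound of the same $\log\log$ form was found for the Bergman distance by Diederich--Ohsawa \cite{DO}.

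In the last part of the paper, we consider unbounded mean convex domains in $\R^3$ whose boundary has only isolated flat points. We prove that such a domain is hyperbolic, and that no Cauchy sequence accumulates at a boundary point (Theorem \ref{main2}). This applies to every domain with $H>0$, and to both sides of every nonflat properly embedded minimal surface, with no bound on its curvature or topology (Corollary \ref{minimal}). We do not decide completeness at infinity for general unbounded domains, nor the problem for weakly minimally convex domains in $\R^n$ with $n\geq4$.

The contents of the sections are as follows. In Section 2, we recall the minimal metric and compute Laplacians near the boundary. In Section 3, we show that a boundary point with $H<0$ lies at finite distance. In Section 4, we introduce the regularized distance. Section 5 contains the estimates along conformal harmonic discs. The two completeness results are proved in Sections 6 and 7.

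\section{The minimal metric and mean convexity}
In this section, we fix the notation. Throughout, $\Omega$ is a domain in $\R^3$ with nonempty $C^\infty$ boundary $S$. We denote by $\kappa_1\leq\kappa_2$ the principal curvatures of $S$ with respect to the inner normal, so that they are positive for a ball, and we put $H:=\kappa_1+\kappa_2$. We write $D_r:=\{\tau=\xi+\sqrt{-1}\eta;\ |\tau|<r\}$ and $D=D_1$. Integrals over plane domains are taken with respect to the Lebesgue measure unless another measure is indicated.

\subsection{The minimal metric}
A harmonic map $f:D_r\rightarrow\R^3$ is called a {\it conformal harmonic disc} if $|f_\xi|=|f_\eta|$ and $\langle f_\xi,f_\eta\rangle=0$. We set $e:=|f_\xi|^2$. For a $C^2$ function $F$ defined near the image, we have
\begin{align}\label{chain}
\Delta(F\circ f)=e\,\tr_P\nab^2F=e\{\Delta_{\R^3}F-\nab^2F(N,N)\},
\end{align}
where $P$ is the tangent plane of $f$ and $N$ is its unit normal. At a point where $e=0$, any plane may be taken as $P$.

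\begin{definition}[\cite{FK}, \cite{DF}]
The {\it minimal metric} of $\Omega$ is
\begin{align*}
g_\Omega(x,v):=\inf\{1/r>0;\ f:D\rightarrow\Omega\ \text{is conformal harmonic},\ f(0)=x,\ f_\xi(0)=rv\}.
\end{align*}
For a piecewise smooth path $\gamma$, we put $\Len(\gamma):=\int g_\Omega(\gamma,\gamma')$, and $\rho_\Omega(x,y)$ is the infimum of the lengths of the paths from $x$ to $y$.
\begin{enumerate}
\item $\Omega$ is {\it hyperbolic} if each point of $\Omega$ has a neighborhood on which $g_\Omega(x,v)\geq|v|/C$ for some $C$. (By \cite{DF}, this is equivalent to $\rho_\Omega$ being a distance.)
\item $\Omega$ is {\it complete hyperbolic} if it is hyperbolic and $(\Omega,\rho_\Omega)$ is complete.
\end{enumerate}
\end{definition}

Flat discs show $g_\Omega(x,v)\leq|v|/t(x)$. Hence $\rho_\Omega$ induces the usual topology when $\Omega$ is hyperbolic. To bound $g_\Omega$ from below, we use the following consequence of the definition: if $|\nab(F\circ f)(0)|\leq B$ for all conformal harmonic discs $f:D\rightarrow\Omega$ with $f(0)=x$, then
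\begin{align}\label{dual}
g_\Omega(x,v)\geq|dF_x(v)|/B.
\end{align}

\begin{definition}
We say that $\Omega$ is {\it localizable} at $p\in\overline\Omega$ if there are $r_0>0$ and a neighborhood $W$ of $p$ such that every conformal harmonic disc $f:D\rightarrow\Omega$ with $f(0)\in W$ satisfies $|f-f(0)|\leq1$ on $D_{r_0}$.
\end{definition}

By the gradient estimate for harmonic functions, localizability gives $g_\Omega(x,v)\geq|v|/C$ on $W\cap\Omega$. For the same reason, a bounded domain is localizable at every point of its closure, and it satisfies $g_\Omega(x,v)\geq|v|/C$ everywhere.

\subsection{Laplacians near the boundary}\label{collar}
Fix $p\in S$. We take an isothermal coordinate $\zeta$ on $S$ with $\zeta(p)=0$, defined on a neighborhood of $\{|\zeta|\leq1\}$, and write the metric of $S$ as $\lambda|d\zeta|^2$. We extend $\zeta$, and all other functions on $S$, to be constant along the inner normals. For small $t_0$, the pair $(\zeta,t)$ is a coordinate system on the one-sided collar
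\begin{align*}
\cU:=\{|\zeta|<1,\ 0<t<t_0\}\subset\Omega,
\end{align*}
and $\cU$ contains all the points of $\Omega$ close to $p$. In local computations, $C$ denotes a positive constant depending only on $\Omega$, $p$ and these coordinates. Along a disc $f$, we abbreviate $t\circ f$ and $H\circ f$ to $t$ and $H$. Then $\nab t$ and $\Delta t$ mean derivatives in $\tau$.

\begin{lemma}\label{lap}
Let $f$ be a conformal harmonic disc in $\cU$ and $z:=\zeta\circ f$. Then
\begin{align}\label{lapt}
|\Delta t+eH_t|\leq C_0|\nab t|^2,\qquad H\leq H_t\leq H+Ct,
\end{align}
where $H_t:=\sum_i\kappa_i/(1-t\kappa_i)$ and $C_0$ is a constant. Moreover, a smooth function $\varphi(\zeta)$ satisfies
\begin{align}\label{lapphi}
|\Delta(\varphi\circ z)-e\Delta_S\varphi|\leq C|D^2\varphi|(te+|\nab t|^2)+C|D\varphi|(te+\sqrt e|\nab t|),
\end{align}
where the derivatives of $\varphi$ are evaluated at $z$.
\end{lemma}

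\begin{proof}
Let $N^\top$ be the component of $N$ orthogonal to $\p_t$. Then $e|N^\top|^2=|\nab t|^2$. The Euclidean Hessian of $t$ has $\p_t$ in its kernel, and its other eigenvalues are $-\kappa_i/(1-t\kappa_i)$. Since $H_t-H=t\sum_i\kappa_i^2/(1-t\kappa_i)$, we obtain \eqref{lapt} from \eqref{chain}.

Put $F:=\varphi\circ\zeta$. As $\p_tF=0$, the Euclidean Laplacian of $F$ equals its Laplacian on the level surface of $t$. Hence
\begin{align*}
|\Delta_{\R^3}F-\Delta_S\varphi|\leq Ct(|D\varphi|+|D^2\varphi|).
\end{align*}
Differentiating $\p_tF=0$, we see $\nab^2F(\p_t,\p_t)=0$ and $|\nab^2F(\p_t,\cdot)|\leq C|D\varphi|$. Thus $|\nab^2F(N,N)|\leq C|D\varphi||N^\top|+C|D^2\varphi||N^\top|^2$, and \eqref{lapphi} follows from \eqref{chain}.
\end{proof}

Decreasing $t_0$, we assume $4C_0t_0\leq1$. We call a conformal harmonic disc $f:D_3\rightarrow\cU$ {\it normalized} if $|\nab f|\leq1$ and $|\nab^2f|\leq1$. The interior estimates for harmonic functions immediately give the following.

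\begin{lemma}\label{normalize}
If $\Omega$ is localizable at $p\in S$, then there are $r_1>0$ and a neighborhood $W$ of $p$ such that $\tau\mapsto f(r_1\tau)$ is normalized for every conformal harmonic disc $f:D\rightarrow\Omega$ with $f(0)\in W$.
\end{lemma}

\section{Examples: A boundary point at finite distance}
In this section, we check that mean convexity is necessary for completeness. This is the elementary half of the characterization (compare the discussion of concave boundary points in \cite{DF} and \cite{IR}).

\begin{proposition}\label{necessary}
If $H(p)<0$ at some $p\in S$, then there is a $\rho_\Omega$-Cauchy sequence in $\Omega$ which converges to $p$ in $\R^3$.
\end{proposition}

\begin{proof}
Choose Euclidean coordinates so that $p=0$ and, near $0$, the domain is given by $b(X):=X_3-F(X_1,X_2)>0$ with $DF(0)=0$. Then $\Delta F(0)=H(p)<0$. There is a minimal graph which is tangent to $S$ at $0$ and whose Hessian there is the trace-free part of $D^2F(0)$. Indeed, we may take a plane, or a piece of Enneper's surface after a rotation and a dilation. Restricting to a small piece, we obtain a conformal harmonic disc $f_0:D\rightarrow\R^3$ and $\beta,r>0$ such that
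\begin{align*}
f_0(0)=0,\qquad \p_\xi f_0(0)=(r,0,0),\qquad b(X)\geq\beta|X|^2\quad\text{for}\ X\in f_0(D).
\end{align*}
Let $x=(x_1,0,s)$ with $s>0$ and $|x_1|\leq s$, and let $Q$ be a rotation about the second axis by an angle at most $\epsilon\sqrt s$. For $X\in f_0(D)$, we have
\begin{align*}
b(x+QX)\geq\beta|X|^2+s-C(\epsilon\sqrt s|X|+s|X|+s^2).
\end{align*}
This is positive if $\epsilon$ and $s$ are small. Therefore $x+Qf_0$ maps into $\Omega$, and
\begin{align*}
g_\Omega\big(x,(\pm\cos\theta,0,-\sin\theta)\big)\leq1/r\quad\text{for}\quad 0\leq\theta\leq\epsilon\sqrt s.
\end{align*}
We join $(0,0,s)$ to $(0,0,s/2)$ by a zigzag in $\{|x_1|\leq s/2,\ x_2=0\}$ whose segments have these two directions, with $\theta=\epsilon\sqrt{s/2}$. Its Euclidean length is $s/(2\sin\theta)$. Hence the $\rho_\Omega$-distance between the two points is at most $C\sqrt s$, and $(0,0,2^{-j})$, with $j$ large, is the required sequence.
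\end{proof}

\section{Weighted measure and regularized distance}
From now on, we assume $H\geq0$ unless otherwise stated. In this section, we work in the collar $\cU$ of Subsection \ref{collar} and construct a substitute for the function $t$.

\subsection{Truncated potentials}
We regard $d\mu=(2\pi)^{-1}H\,dA$ as a nonnegative measure on the $\zeta$-disc. Fix a smooth function $\chi:[0,\infty)\rightarrow[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $|a|\leq1/2$ and $0<R\leq R_0:=1/8$, we set
\begin{align*}
d\mu_{a,R}(w)&:=\chi\Big(\frac{|w-a|}R\Big)d\mu(w),& M(a,R)&:=\mu_{a,R}(\C),\\
\varphi_{a,R}(z)&:=\int\log\frac{|z-w|}R\,d\mu_{a,R}(w),& u_{a,R}&:=t+\varphi_{a,R}\circ\zeta.
\end{align*}
The function $\varphi_{a,R}$ is smooth, and it satisfies
\begin{align}\label{poisson}
\Delta_S\varphi_{a,R}=\chi\Big(\frac{|\zeta-a|}R\Big)H.
\end{align}
Both $M(a,R)$ and $\varphi_{a,R}(a)$ are continuous in $R$ and tend to $0$ as $R\rightarrow0$. Hence the following definition makes sense.

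\begin{definition}
Let $x\in\cU$ and $a:=\zeta(x)$ with $|a|\leq1/2$. Let $R(x)$ be the smallest $R\in(0,R_0]$ such that $u_{a,R}(x)=8M(a,R)$, and put $R(x):=R_0$ if there is no such $R$. We call
\begin{align*}
c(x):=\frac18u_{a,R(x)}(x)
\end{align*}
the {\it regularized distance}, and we put $\Lambda(x):=\log(1/c(x))$.
\end{definition}

By definition, we have
\begin{align}\label{mass}
M(a,R(x))\leq c(x),\quad\text{with equality if}\ R(x)<R_0.
\end{align}
If $M(a,R(x))=0$, then $8c(x)=t(x)$. Thus $c(x)>0$ in all cases. No continuity of $R(x)$ or $c(x)$ will be needed.

When $x$ is fixed, we simply write $R$, $c$, $\Lambda$, $M$, $\varphi$ and $u$ for the objects associated with $x$ and $(a,R(x))$. We also write $\sigma:=\chi(|\zeta-a|/R)\lambda H$, so that $\mu_{a,R}$ has the density $\sigma/2\pi$.

\begin{lemma}\label{potential}
If $t(x)$ is sufficiently small, then
\begin{align}\label{compare}
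7c\leq t(x)\leq Cc\Lambda,\qquad \log\frac1{t(x)}\leq\Lambda\leq2\log\frac1{t(x)},\qquad R\geq\frac{\sqrt c}C.
\end{align}
Moreover, on $\{|\zeta|\leq1\}$ we have
\begin{align}
&-Cc\Lambda\leq\varphi\leq c\Lambda,\qquad |D\varphi|\leq C\sqrt c,\label{phi01}\\
&\sigma+|D^2\varphi|\leq C\Lambda\big(c^{1/6}+\mathbf 1_{\{|\zeta-a|\leq4c^{1/4}\}}\big).\label{phi2}
\end{align}
\end{lemma}

\begin{proof}
Since $\varphi(a)\leq M\log2\leq c$, we have $7c\leq t(x)$. In particular $c$ is small. If $R<R_0$, then $c=M\leq CR^2$. This gives the bound for $R$, which is trivial when $R=R_0$. It follows that $\varphi\leq M\log(2/R)\leq c\Lambda$.

The measure $\mu_{a,R}$ has bounded density and mass at most $c$. Splitting the integrals at $|z-w|=\sqrt c$, we find
\begin{align*}
\int\log^+\frac1{|z-w|}\,d\mu_{a,R}(w)\leq Cc\Lambda,\qquad\int\frac{d\mu_{a,R}(w)}{|z-w|}\leq C\sqrt c.
\end{align*}
This proves \eqref{phi01}. We then have $t(x)=8c-\varphi(a)\leq Cc\Lambda\leq\sqrt c$, and \eqref{compare} follows.

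The function $\sigma\geq0$ has Lipschitz constant at most $C/R$ and integral at most $2\pi c$. Hence $(\sup\sigma)^3R^2\leq Cc$. On the other hand, the singular integral formula for $D^2\varphi$ gives
\begin{align*}
|D^2\varphi(z)|&\leq C\sigma(z)+C\int_{|w-z|<c}\frac{|\sigma(w)-\sigma(z)|}{|w-z|^2}+C\int_{c\leq|w-z|\leq2}\frac{\sigma(w)}{|w-z|^2}\\
&\leq C\sqrt c+C\Lambda\sup\sigma.
\end{align*}
If $R\geq c^{1/4}$, then $\sup\sigma\leq Cc^{1/6}$, and we obtain \eqref{phi2}. Suppose $R<c^{1/4}$. We have $\sigma+|D^2\varphi|\leq C\Lambda$ everywhere, since $\sigma\leq C$. A point $z$ with $|z-a|>4c^{1/4}$ is at distance at least $2c^{1/4}$ from the support of $\sigma$, so that $\sigma(z)=0$ and $|D^2\varphi(z)|\leq C\sqrt c$. This proves the lemma.
\end{proof}

\subsection{Stability of the regularized distance}
Suppose that $|\zeta(x)|\leq1/4$ and that $t(x)$ is small. We associate with $x$ the box
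\begin{align*}
\cB(x):=\{y\in\cU;\ |\zeta(y)-a|\leq R/2,\ |u(y)-8c|\leq4c\}.
\end{align*}

\begin{lemma}\label{stable}
Every $y\in\cB(x)$ satisfies $t(y)\leq Cc\Lambda$ and $c(y)\geq c/5$.
\end{lemma}

\begin{proof}
The first inequality follows from $t=u-\varphi\circ\zeta$ and \eqref{phi01}. For the second one, put $b:=\zeta(y)$, $R':=R(y)$, $c':=c(y)$ and $M':=M(b,R')\leq c'$. We also set
\begin{align*}
\chi_1:=\chi(|w-a|/R),\qquad\chi_2:=\chi(|w-b|/R'),\qquad s:=|w-b|.
\end{align*}
Note that $s\leq5R/2$ on the support of $\chi_1$. If $R'\geq3R$, then $R<R_0$ and $\chi_2\geq\chi_1$. Hence $c'\geq M'\geq M=c$ by \eqref{mass}.

Suppose $R'<3R$. We claim
\begin{align}\label{kernel}
\chi_2\log\frac s{R'}-\chi_1\log\frac sR\geq-2\chi_1-2\chi_2.
\end{align}
If $s\leq R/2$, then $\chi_1=1$ and
\begin{align*}
\chi_2\log\frac s{R'}\geq\min\Big\{0,\log\frac s{R'}\Big\}\geq\log\frac s{3R},
\end{align*}
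so the left hand side of \eqref{kernel} is at least $-\log3$. If $s>R/2$, then it is at least $-\chi_2\log6-\chi_1\log(5/2)$. This shows \eqref{kernel}. Integrating it against $\mu$, we obtain
\begin{align*}
8c'=u_{b,R'}(y)\geq u_{a,R}(y)-2M-2M'\geq4c-2c-2c',
\end{align*}
that is, $c'\geq c/5$.
\end{proof}

\section{Estimates along conformal harmonic discs}
The aim of this section is to bound the derivatives of $\zeta$ and $u$ at the center of a normalized disc, when the center lies in $\cB(x)$.

\subsection{Distance and area estimates}
\begin{lemma}\label{height}
Let $f$ be a normalized disc with $t(f(0))\leq\delta\leq1$, and put $h:=t-C_0t^2$. Then, on $D_2$,
\begin{align}\label{laph}
\Delta h\leq-(1-2C_0t)eH\leq0,\qquad|\Delta h+eH|\leq Ct.
\end{align}
Moreover, we have
\begin{align}\label{norms}
\int_D\frac t{|\tau|}\leq C\delta,\qquad\sup_Dt\leq C\delta^{49/50},\qquad\|\nab t\|_{L^6(D)}\leq C\delta^{2/3}.
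\end{align}
\end{lemma}

\begin{proof}
We have $\Delta h=(1-2C_0t)\Delta t-2C_0|\nab t|^2$. Thus the first part of \eqref{laph} holds on $D_3$ by \eqref{lapt}. The function $t$ is positive and has bounded first and second derivatives on $D_3$, so Taylor's formula gives $|\nab t|^2\leq Ct$ on $D_2$. This yields the second part.

Note that $t/2\leq h\leq t$ and $|\nab t|\leq2|\nab h|$. Since $h$ is superharmonic, its mean on every circle centered at $0$ is at most $\delta$. This gives the first inequality of \eqref{norms} and $\|h\|_{L^1(D_2)}\leq C\delta$. Green's formula on $D_{5/2}$ and $h\geq0$ give $\|\Delta h\|_{L^1(D_2)}\leq C\delta$. As $|\Delta h|\leq C$, the interior $L^q$ estimate (\cite[Chapter 9]{GT}) implies
\begin{align*}
\|h\|_{W^{2,q}(D)}\leq C_q\big(\|\Delta h\|_{L^q(D_2)}+\|h\|_{L^1(D_2)}\big)\leq C_q\delta^{1/q},\qquad1<q<\infty.
\end{align*}
The remaining inequalities follow from the Sobolev embeddings for $q=50/49$ and $q=3/2$.
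\end{proof}

\begin{lemma}\label{area}
Let $f$ be a normalized disc, $x\in\cU$ and $0<r<1/2$. Then
\begin{align*}
\int_{D\cap\{|f-x|\leq r\}}e\leq Cr^2\log\frac1r.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{chain}, the function $F:=\log(|f-x|^2+r^2)$ satisfies
\begin{align*}
\Delta F\geq\frac{4r^2e}{(|f-x|^2+r^2)^2}.
\end{align*}
In particular $\Delta F\geq0$ everywhere, and $\Delta F\geq e/r^2$ where $|f-x|\leq r$. Since $|F|\leq C\log(1/r)$ on $D_2$, integration by parts against a cutoff function shows $\int_D\Delta F\leq C\log(1/r)$.
\end{proof}

\subsection{An estimate for subharmonic functions}
The next lemma takes the place of a doubling condition on $\mu$.

\begin{lemma}\label{key}
Let $K,L\geq1$, and let $\psi,v$ be continuous functions on $\overline D$ such that $\psi$ is subharmonic, $v$ is superharmonic, and
\begin{align*}
\psi\leq v,\qquad\psi\leq L,\qquad v(0)\leq K.
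\end{align*}
\begin{enumerate}
\item We have $\psi(\tau)\leq K+2L|\tau|$ on $D$.
\item If $0<s\leq1/4$, $B\geq0$, and $\psi(\tau_*)\geq-B$ for some $\tau_*\in\overline{D_s}$, then
\begin{align*}
\frac1{\pi s^2}\int_{D_s}|v|\leq9K+48Ls+8B.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widehat\psi$ be the harmonic function with the same boundary values as $\psi$. Then $\psi\leq\widehat\psi\leq\min\{v,L\}$. For $|\tau|\leq1/2$, Harnack's inequality gives
\begin{align*}
L-\widehat\psi(\tau)\geq(1-2|\tau|)(L-\widehat\psi(0))\geq(1-2|\tau|)(L-K),
\end{align*}
which implies (1). For $|\tau|>1/2$, (1) follows from $\psi\leq L$.

Put $A:=K+6Ls$. By (1), $A-\psi$ is nonnegative and superharmonic on $D_{3s}$. The disc of radius $2s$ about $\tau_*$ lies in $D_{3s}$ and contains $D_s$, and the mean of $A-\psi$ over it is at most $A+B$. The negative part of $v$ is at most $A-\psi$ on $D_s$, so its mean over $D_s$ is at most $4(A+B)$. The mean of $v$ over $D_s$ is at most $K$. Hence the mean of $|v|$ is at most $K+8(A+B)$, and this proves (2).
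\end{proof}

\subsection{Derivative estimates}
\begin{proposition}\label{derivative}
Suppose that $|\zeta(x)|\leq1/4$ and that $t(x)$ is sufficiently small. Then every normalized disc $f$ with $f(0)\in\cB(x)$ satisfies
\begin{align*}
|\nab(\zeta\circ f)(0)|\leq CR\Lambda,\qquad|\nab(u\circ f)(0)|\leq Cc\Lambda.
\end{align*}
\end{proposition}

We prove this proposition in the rest of the section. Put $z:=\zeta\circ f$, and abbreviate $\chi(|z-a|/R)$ to $\chi$. By Lemma \ref{stable}, we may apply Lemma \ref{height} with $\delta=Cc\Lambda$. We define a Lipschitz function on $\overline D$ by
\begin{align*}
E:=C_1(\sigma+|D^2\varphi|)(z)\,(te+|\nab t|^2)+C_1|D\varphi|(z)\,(t+|\nab t|).
\end{align*}
If the constant $C_1$ is large, then \eqref{lapphi}, \eqref{poisson} and \eqref{laph} give
\begin{align}\label{errors}
|\Delta(\varphi\circ z)-e\chi H|\leq E,\qquad\Delta h\leq-(1-2C_0t)e\chi H\leq-e\chi H+E.
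\end{align}

\begin{claim}\label{small}
We have $\|E\|_{L^3(D)}\leq c^{9/8}$.
\end{claim}

\begin{proof}
Let $Z:=\{\tau\in D;\ |z-a|\leq4c^{1/4}\}$. By \eqref{compare} and \eqref{norms}, we have $|f-x|\leq Cc^{1/4}$ on $Z$. Since $e\leq1$, Lemma \ref{area} implies $\|e\mathbf 1_Z\|_{L^3(D)}\leq Cc^{1/6}\Lambda$. Combining this with \eqref{phi01}, \eqref{phi2} and \eqref{norms}, we obtain
\begin{align*}
\|E\|_{L^3(D)}\leq C\big(\Lambda^2c^{1/6}\delta^{49/50}+\Lambda\delta^{4/3}+c^{1/2}\delta^{2/3}\big).
\end{align*}
Up to powers of $\Lambda$, the three terms are powers of $c$ with exponents $1/6+49/50$, $4/3$ and $7/6$. All of them exceed $9/8$, and the claim follows for small $c$.
\end{proof}

Let $q$ solve $\Delta q=E$ in $D$ with $q=0$ on $\p D$. Then $q\leq0$ and $q\in C^2(D)$. By Claim \ref{small} and the embedding $W^{2,3}(D)\subset C^1(\overline D)$, we may assume $\|q\|_{C^1}\leq c$. We set
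\begin{align*}
\psi:=\frac{\varphi\circ z+q}c,\qquad v:=\frac{h+\varphi\circ z-2q}c.
\end{align*}
By \eqref{errors}, $\psi$ is subharmonic and $v$ is superharmonic. We have $v-\psi=(h-3q)/c\geq0$. Moreover, $\psi\leq\Lambda$ by \eqref{phi01}, and $v(0)\leq(u(f(0))+2c)/c\leq14$. Therefore, Lemma \ref{key} applies with $K=14$ and $L=\Lambda$.

\begin{claim}\label{horizontal}
We have $|\nab f|\leq CR\Lambda$ on $D_{1/(2\Lambda)}$.
\end{claim}

\begin{proof}
If $R=R_0$, this follows from $|\nab f|\leq1$. Suppose $R<R_0$, so that $M=c$. By Lemma \ref{key} (1), we have $\psi\leq16$, and hence $\varphi\circ z\leq17c$, on $D_{1/\Lambda}$. On the other hand,
\begin{align*}
\varphi(z)\geq c\log\frac{|z-a|}{2R}\quad\text{whenever}\quad|z-a|\geq4R.
\end{align*}
It follows that $|z-a|\leq CR$ on $D_{1/\Lambda}$. By \eqref{compare} and \eqref{norms}, both $t(x)$ and $\sup_Dt$ are at most $R$. Thus $|f-x|\leq CR$ on $D_{1/\Lambda}$, and the gradient estimate for harmonic functions proves the claim.
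\end{proof}

\begin{proof}[Proof of Proposition \ref{derivative}]
The first inequality follows from Claim \ref{horizontal}. Let $s$ be the largest number in $(0,1/4]$ such that $|z-a|\leq R$ on $\overline{D_s}$. Since $|z(0)-a|\leq R/2$, Claim \ref{horizontal} shows
\begin{align}\label{radius}
s\geq\frac1{C\Lambda}.
\end{align}

We look for a point $\tau_*\in\overline{D_s}$ with $\psi(\tau_*)\geq-C\Lambda s$. If $s=1/4$, we can take $\tau_*=0$ by \eqref{phi01}. If $s<1/4$, then $|z-a|$ attains the value $R$ on $\overline{D_s}$, and therefore every value $r\in[R/2,R]$. At a point where $|z-a|=r$, we have
\begin{align*}
\varphi(z)\geq\int\log\frac{\big|r-|w-a|\big|}R\,d\mu_{a,R}(w).
\end{align*}
For each $w$, the mean of the integrand over $r\in[R/2,R]$ is at least $-1-\log4>-3$. Hence there is $\tau_*\in\overline{D_s}$ with $\varphi(z(\tau_*))\geq-3M\geq-3c$. Then $\psi(\tau_*)\geq-4\geq-C\Lambda s$ by \eqref{radius}. In both cases, Lemma \ref{key} (2) and \eqref{radius} yield
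\begin{align}\label{meanv}
\frac1{s^3}\int_{D_s}|v|\leq C\Lambda.
\end{align}

On $D_s$ we have $\chi=1$. Thus \eqref{laph} and \eqref{errors} give $c|\Delta v|\leq Ct+3E$ there. By \eqref{norms}, Claim \ref{small} and H\"older's inequality,
\begin{align}\label{lapv}
\int_{D_s}\frac{|\Delta v|}{|\tau|}\leq\frac Cc\big(\delta+\|E\|_{L^3(D)}\big)\leq C\Lambda.
\end{align}
Now we use the standard estimate
\begin{align*}
|\nab v(0)|\leq\frac C{s^3}\int_{D_s}|v|+C\int_{D_s}\frac{|\Delta v|}{|\tau|}.
\end{align*}
It is obtained by rescaling to $s=1$ and writing $v$ as the sum of a harmonic function and the Newtonian potential of $\Delta v$. By \eqref{meanv} and \eqref{lapv}, we get $|\nab v(0)|\leq C\Lambda$. Finally, $u\circ f=cv+2q+C_0t^2$, and the gradients of the last two terms at $0$ are at most $2c$ and $C\delta$, respectively. This gives the second inequality.
\end{proof}

\section{Completeness result I}
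In this section, we combine Lemma \ref{stable} and Proposition \ref{derivative} to characterize the complete hyperbolic domains among the bounded ones.

\begin{theorem}\label{main1}
Let $\Omega\subset\R^3$ be a bounded domain with $C^\infty$ boundary. Then $\Omega$ is complete hyperbolic if and only if $H\geq0$ on $\p\Omega$. In this case, there is a constant $C$ such that
\begin{align}\label{loglog}
\rho_\Omega(x,y)\geq\frac1C|\ell(x)-\ell(y)|-1,\qquad x,y\in\Omega,
\end{align}
where $\ell=\log\log(3+1/t)$.
\end{theorem}

We first prove a local statement, in which $\Omega$ need not be bounded.

\begin{proposition}\label{local}
Suppose that $H\geq0$ and that $\Omega$ is localizable at $p\in S$. Then there are a neighborhood $W$ of $p$ and a constant $C$ such that every piecewise smooth path $\gamma$ in $W\cap\Omega$ from $x$ to $y$ satisfies
\begin{align*}
\ell(y)\leq\ell(x)+C+C\Len(\gamma).
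\end{align*}
\end{proposition}

\begin{proof}
We choose $W$ so small that Lemma \ref{normalize} holds, and that all the points of $W\cap\Omega$ satisfy $\Lambda\geq2$ and the assumptions of Proposition \ref{derivative}. Put $x_0:=x$. Given $x_j$, let $x_{j+1}$ be the first subsequent point on $\gamma$ at which one of the two inequalities defining $\cB(x_j)$ becomes an equality. If there is no such point, we stop.

Denote by $R_j$, $c_j$, $\Lambda_j$ and $u_j$ the objects associated with $x_j$. By Lemma \ref{normalize}, Proposition \ref{derivative} and \eqref{dual}, we have
\begin{align*}
g_\Omega(\cdot,X)\geq\frac1{C\Lambda_j}\max\Big\{\frac{|d\zeta(X)|}{R_j},\frac{|du_j(X)|}{c_j}\Big\}\quad\text{on}\ \cB(x_j)\cap W.
\end{align*}
From $x_j$ to $x_{j+1}$, either $\zeta$ changes by $R_j/2$ or $u_j$ changes by $4c_j$. Hence this part of $\gamma$ has length at least $1/(C\Lambda_j)$. On the other hand, Lemma \ref{stable} gives $\Lambda_{j+1}\leq\Lambda_j+\log5$, so that $\Lambda_j\leq\Lambda_0+2j$. Since $\gamma$ has finite length and the harmonic series diverges, the construction stops at some $x_m$. Then $y\in\cB(x_m)$, and
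\begin{align*}
\Lambda(y)\leq\Lambda_0+2m+2\leq2(\Lambda_0+2m).
\end{align*}
Therefore,
\begin{align*}
\Len(\gamma)\geq\frac1C\sum_{j=0}^{m-1}\frac1{\Lambda_0+2j}\geq\frac1{2C}\log\frac{\Lambda_0+2m}{\Lambda_0}\geq\frac1{2C}\log\frac{\Lambda(y)}{2\Lambda(x)}.
\end{align*}
By \eqref{compare}, $\log\Lambda-\ell$ is bounded on $W\cap\Omega$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Since $\Omega$ is bounded, we have $g_\Omega(x,v)\geq|v|/C$. In particular $\Omega$ is hyperbolic. If $H<0$ at some point, then $\Omega$ is not complete by Proposition \ref{necessary}.

Suppose $H\geq0$. We cover $S$ by finitely many neighborhoods given by Proposition \ref{local}. There is $\epsilon>0$ such that any subset of $\Omega$ of Euclidean diameter at most $\epsilon$ lies either in one of these neighborhoods or in $\{t\geq\epsilon\}$, and $\ell$ is bounded on the latter set. Thus there is $\epsilon'>0$ such that $\ell$ changes by at most a constant along any path $\gamma$ with $\Len(\gamma)\leq\epsilon'$. Subdividing an arbitrary path $\gamma$ from $x$ to $y$, we obtain $|\ell(x)-\ell(y)|\leq C(1+\Len(\gamma))$, which is \eqref{loglog}.

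By \eqref{loglog}, every $\rho_\Omega$-bounded set is relatively compact in $\Omega$. Hence every Cauchy sequence has a convergent subsequence, and $\Omega$ is complete hyperbolic.
\end{proof}

\section{Completeness result II}
For an unbounded domain, localizability is no longer automatic. For example, a half-space is mean convex and is not hyperbolic. In this last section, we show that a small amount of curvature on the boundary is enough. We call $p\in S$ a {\it flat point} if $\kappa_1(p)=\kappa_2(p)=0$. When $H\geq0$, we have $\kappa_2\geq|\kappa_1|$, so that $\kappa_2>0$ at all other points.

For $x\in\Omega$, let $k(x)$ be the minimum of $\kappa_2$ over the points of $S$ nearest to $x$. In the next lemma, we use a small power of $t$ in the manner of Diederich--Forn\ae ss \cite{DiF}, as is done for minimally convex domains in \cite{HL} and \cite{For}, together with the test function of Fischer-Colbrie--Schoen \cite{FS}.

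\begin{lemma}\label{stability}
Suppose $H\geq0$. Let $V$ be a Lipschitz function on $\Omega$ with $0\leq V\leq k^2/36$, and let $f:D_T\rightarrow\Omega$ be a conformal harmonic disc. Then
\begin{align*}
\int_{D_T}(V\circ f)\,e\,\phi^2\leq\int_{D_T}|\nab\phi|^2
\end{align*}
for every Lipschitz function $\phi$ with compact support in $D_T$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$ and $d:=t(x)$. Take a nearest point $p\in S$, and put $\kappa:=\kappa_2(p)$. Then $k(x)\leq\kappa\leq1/d$. The function $t$ is smooth near the midpoint $x'$ of the segment from $p$ to $x$. Hence $b(y):=t(y+x'-x)+d/2$ is smooth near $x$, and it satisfies $b\geq t$ and $b(x)=d$. At $x$, the Hessian of $b$ annihilates $\nab b$. Since $\kappa_1(p)\geq-\kappa$, its other two eigenvalues are at most $\alpha$ and $-\beta$, respectively, where
\begin{align*}
\alpha:=\frac\kappa{1+\kappa d/2}\leq\frac2{3d},\qquad\beta:=\frac\kappa{1-\kappa d/2}\geq\alpha+\kappa^2d.
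\end{align*}
Let $P$ be a plane, and let $\theta\in[0,1]$ be the squared length of the projection of $\nab b$ to $P$. Then
\begin{align*}
\tr_P\nab^2b\leq\alpha-\beta(1-\theta)\leq-\kappa^2d(1-\theta)+\frac{2\theta}{3d},
\end{align*}
and therefore
\begin{align*}
\frac{\tr_P\nab^2b^{1/6}}{b^{1/6}}=\frac16\Big(\frac{\tr_P\nab^2b}d-\frac{5\theta}{6d^2}\Big)\leq-\frac16\Big(\kappa^2(1-\theta)+\frac\theta{6d^2}\Big)\leq-\frac{\kappa^2}{36}.
\end{align*}
By \eqref{chain}, the positive locally Lipschitz function $Y:=t^{1/6}\circ f$ satisfies $\Delta Y+(V\circ f)eY\leq0$ in the barrier sense. Adding to $Y$ a local $C^2$ solution of $\Delta F=(V\circ f)eY$, we get a superharmonic function. Hence the inequality also holds in the sense of distributions. Testing it with $\phi^2/Y$, we obtain
\begin{align*}
\int(V\circ f)e\phi^2\leq\int\Big(\frac{2\phi\langle\nab\phi,\nab Y\rangle}Y-\frac{\phi^2|\nab Y|^2}{Y^2}\Big)\leq\int|\nab\phi|^2.
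\end{align*}
This proves the lemma.
\end{proof}

\begin{proposition}\label{localizable}
Suppose that $H\geq0$ and that the flat points of $S$ are isolated. Then $\Omega$ is localizable at every $p\in\overline\Omega$.
\end{proposition}

\begin{proof}
Let $B_r$ be the ball of radius $r$ about $p$. The boundary points nearest to the points of $\overline\Omega\cap\overline{B_3}$ lie in a compact subset of $S$, which contains only finitely many flat points. Let $l_1,\ldots,l_J$ be the normal lines at these flat points, and put $\epsilon:=1/(100(J+1))$. By compactness, $k$ has a positive lower bound on the set of points of $\Omega\cap B_3$ at distance at least $\epsilon/2$ from every $l_i$. Thus we may choose a function $V$ as in Lemma \ref{stability}, and a constant $V_0>0$, such that $V\geq V_0$ at the points of $\Omega\cap B_2$ at distance at least $\epsilon$ from every $l_i$.

Let $f:D\rightarrow\Omega$ be a conformal harmonic disc with $x:=f(0)\in B_1$. Suppose that $|f-x|$ first attains the value $1$ on the circle of radius $1/T$, where $T>32$. It suffices to bound $T$ from above, independently of $f$. After rescaling, $f$ is defined on $D_T$, we have $|f-x|<1$ on $D$, and $|f-x|=1$ at some point of $\p D$.

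Let $O$ be the component of $\{\tau\in D_{16};\ |f-x|<1\}$ containing $D$. It is simply connected by the maximum principle. Let $G$ be its Green function with pole at $0$, and $\omega$ its harmonic measure at $0$. Then $0<G\leq\log(16/|\tau|)$, and
\begin{align}\label{riesz}
\int_{\p O}F\,d\omega-F(0)=\frac1{2\pi}\int_OG\,\Delta F
\end{align}
for every $F$ which is smooth near $\overline O$ (see \cite{Ran}). The integral $\int\log|\tau|\,d\omega$ is the logarithm of the conformal radius of $O$ at $0$. It is at most $\log4$ by Koebe's theorem. Since $|\tau|\geq1$ on $\p O$, we get $\omega(\{|\tau|=16\})\leq1/2$. On the rest of $\p O$, we have $|f-x|=1$. Hence \eqref{riesz} for $F=|f-x|^2$, whose Laplacian is $4e$, gives
\begin{align}\label{total}
\int_OGe\geq\frac\pi4.
\end{align}

The function $F_i:=(\dist(\cdot,l_i)^2+\epsilon^2)^{1/2}$ is convex and $1$-Lipschitz on $\R^3$. Where $\dist(\cdot,l_i)\leq\epsilon$, its Hessian is at least $1/(3\epsilon)$ in the directions orthogonal to $l_i$, and every plane contains such a direction. Applying \eqref{riesz} to $F_i\circ f$, we see that the set $\{\dist(f,l_i)\leq\epsilon\}$ contributes at most $6\pi\epsilon$ to the integral in \eqref{total}. These $J$ contributions add up to less than $\pi/16$. Moreover, $e$ is bounded by an absolute constant on $D_{1/2}$. Thus $D_{r_2}$ contributes at most $\pi/16$ for some absolute constant $r_2\in(0,1/2)$. On the remaining part of $O$, we have $V\circ f\geq V_0$ and $G\leq\log(16/r_2)$. Therefore,
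\begin{align*}
\int_{D_{16}}(V\circ f)e\geq\frac{\pi V_0}{8\log(16/r_2)}.
\end{align*}
On the other hand, Lemma \ref{stability} with the logarithmic cutoff function between the radii $16$ and $T/2$ bounds the left hand side by $2\pi/\log(T/32)$. This gives the required bound on $T$.
\end{proof}

We now arrive at the result for unbounded domains.

\begin{theorem}\label{main2}
Let $\Omega\subset\R^3$ be a domain with nonempty $C^\infty$ boundary. Suppose that $H\geq0$ and that the flat points of $\p\Omega$ are isolated. Then $\Omega$ is hyperbolic, and every $\rho_\Omega$-Cauchy sequence either converges in $\Omega$ or tends to infinity in $\R^3$.
\end{theorem}

\begin{proof}
By Proposition \ref{localizable}, we have $g_\Omega(x,v)\geq|v|/C$ near every point of $\overline\Omega$. In particular $\Omega$ is hyperbolic. Let $(x_j)$ be a Cauchy sequence which does not tend to infinity. Passing to a subsequence, we may assume that it converges in $\R^3$ to some $p\in\overline\Omega$. If $p\in\Omega$, the original sequence converges to $p$ as well.

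Suppose $p\in S$, and take $W$ as in Proposition \ref{local}. By the lower bound for $g_\Omega$, a sufficiently short path starting close to $p$ stays in $W$. Hence, for a fixed large $i$ and all $j\geq i$, the points $x_i$ and $x_j$ are joined by a path in $W\cap\Omega$ of length at most $1$. Proposition \ref{local} shows that $\ell(x_j)$ is bounded. This contradicts $t(x_j)\rightarrow0$.
\end{proof}

\begin{corollary}\label{minimal}
Let $S\subset\R^3$ be a connected properly embedded minimal surface which is not a plane, and let $\Omega$ be either component of $\R^3\setminus S$. Then $\Omega$ is hyperbolic, and every path in $\Omega$ which converges to a point of $S$ has infinite length. If $S$ is triply periodic, then $\Omega$ is complete hyperbolic.
\end{corollary}

\begin{proof}
The flat points of $S$ are the zeros of its Hopf differential, which is holomorphic and not identically zero. Thus Theorem \ref{main2} applies. A path of finite length converging to a point of $S$ would give a Cauchy sequence converging to that point, which is impossible.

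If $S$ is triply periodic, then $\Omega$ is invariant under a lattice of rank three. By Proposition \ref{localizable} and compactness, we have $g_\Omega(x,v)\geq|v|/C$ on the whole of $\Omega$. Hence no Cauchy sequence tends to infinity, and $\Omega$ is complete hyperbolic.
\end{proof}

\end{document}
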